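\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Is}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\G}[1]{\textup{(\textbf{G}$_{#1}$)}}

\title{Functional inequalities for super-Ricci flows\\ without regularity in time}
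\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopfer and Sturm characterized super-Ricci flows of metric measure spaces by local Poincar\'e, local logarithmic Sobolev and Harnack inequalities. They assumed finite mass, a lower Ricci bound on the time slices, Lipschitz dependence on time, and six further regularity conditions. We prove the characterization with none of these: within uniform two-sided bounds, metric and measure need only be measurable in time.

In the same generality we add to the list of equivalent properties the $L^p$-gradient estimate for any one $p\in[1,\infty)$, Bobkov's inequality, a Gaussian gradient estimate and the $W_\infty$-contraction.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting}

A lower Ricci bound can be recognized from the heat semigroup in many ways. Gradient estimates, Poincar\'e and logarithmic Sobolev inequalities for the heat kernel measures, and Wang's Harnack inequalities all determine it; see \cite{BGL,Wang} for manifolds and $\Gamma$-calculus.

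For metric measure spaces (mm-spaces), Ambrosio, Gigli and Savar\'e \cite{AGS2,AGS3} identified the condition $\RCD(K,\infty)$ with the $L^2$-gradient estimate. Savar\'e \cite{Sav} carried over Bakry's self-improvement \cite{Bak}, which leads from there to the $L^1$-gradient estimate. That an $L^p$-gradient estimate with $p>2$ suffices was shown by Han \cite{Han}, who assumes the existence of a good algebra of test functions, and by Braun, Habermann and Sturm \cite{BHS}, who assume some $\RCD$ bound a priori.

For evolving metrics the corresponding condition is $\mathrm{Ric}\ge-\frac12\partial_tg$. In the smooth case, functional inequalities were obtained by S.~Li and X.-D.~Li \cite{LL}, a Gaussian gradient estimate by Bamler \cite{Bam}, and Bobkov's inequality recently by Koirala \cite{Koi} and X.-D.~Li \cite{Li}. Super-Ricci flows of mm-spaces were introduced by Sturm \cite{St}. Kopfer and Sturm \cite{KS1} characterized them by the $L^2$-gradient estimate, and Kopfer \cite{Ko} derived the $L^1$-gradient estimate and the $W_\infty$-contraction when the square field operator is $C^1$ in time. Our starting point is the following result.

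\begin{thm}[{\cite[Theorem 1.3]{KS2}}]\label{old}
Let $(X,d_t,m_t)_{t\in I}$ be a family of $\RCD(K,\infty)$-spaces of finite mass, with $m_t=e^{-f_t}m$ for uniformly bounded and Lipschitz functions $f_t$, such that
\begin{equation}\label{L}\tag{{\bf L}}
|f_t-f_s|\le L|t-s|,\qquad |\log (d_t/d_s)|\le L|t-s|.
\end{equation}
Assume also the conditions \textup{(A2.a--c), (A3), (A5.a+b)} of \cite{KS2}. Then each of the inequalities \eqref{E1}--\eqref{E4}, \eqref{E6}, \eqref{E7} below holds if and only if the family is a super-Ricci flow.
\end{thm}

The six extra conditions require, among other things, that the domain of $\Delta_t$ does not depend on $t$, that $\partial_t\Gamma_t$ exists and is continuous, and that $\Delta_tP_{t,s}u$ is continuous in $t$ with values in the Sobolev space. We remove them, together with the finite mass, the $\RCD$ assumption and \eqref{L}.

\medskip

Our hypotheses are as follows. Let $I=(0,T)$ with $T<\infty$. Let $(X,d)$ be a complete separable metric space with a base point $o$ and a Borel measure $m$ of full support, and write $L^p=L^p(X,m)$. For $t\in I$ we are given a metric $d_t$ and a measure $m_t=e^{-f_t}m$, with $f$ Borel on $I\times X$. For some constant $\Lambda$ and all $t,x,y,R$,
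\begin{equation}\label{H1}\tag{{\bf H1}}
\begin{gathered}
\Lambda^{-1}d\le d_t\le\Lambda d,\qquad m(B_R(o))\le\Lambda e^{\Lambda R^2},\\
|f_t|\le\Lambda,\qquad |f_t(x)-f_t(y)|\le\Lambda d(x,y).
\end{gathered}
\end{equation}
The Sobolev space $\F=W^{1,2}(X,d_t,m_t)$ then does not depend on $t$. Let $|\nabla_tu|$ be the minimal weak upper gradient and $\Gamma_t(u)=|\nabla_tu|^2$. We assume that
\begin{equation}\label{H2}\tag{{\bf H2}}
\begin{gathered}
\text{each $(X,d_t,m_t)$ is infinitesimally Hilbertian, and}\\
\text{$t\mapsto\Gamma_t(u)\in L^1$ is measurable for each $u\in\F$.}
\end{gathered}
\end{equation}
To pass from gradients to distances we need in addition that
\begin{equation}\label{H3}\tag{{\bf H3}}
\text{each $(X,d_t,m_t)$ is a length space with the Sobolev-to-Lipschitz property.}
\end{equation}
The latter means that every $u\in\F$ with $\Gamma_t(u)\le1$ has a version which is $1$-Lipschitz for $d_t$. The hypotheses of Theorem \ref{old} imply all three conditions.

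The Laplacian of $(X,d_t,m_t)$ satisfies
\[
-\int v\,\Delta_tu\,dm=\B_t(u,v):=\int\big[\Gamma_t(u,v)+v\,\Gamma_t(f_t,u)\big]dm .
\]
Under \eqref{H1} and \eqref{H2} these forms generate Markov propagators $P_{t,s}$, $s\le t$, which solve $\partial_tu=\Delta_tu$; see Section \ref{prelim}.

Changing $d_t$ at a single time does not affect $P_{t,s}$, so a null set of times has to be discarded. We call $t$ \emph{regular}, and write $t\in J$, if $t$ is a Lebesgue point of
\[
r\mapsto\int\phi\,\Gamma_r(u,\cdot)\,dm\in\F^*\qquad\text{for all }u\in\F,\ \phi\in L^\infty .
\]
Almost every time is regular (Lemma \ref{ends}). Under \eqref{L}, or if only $\sup|\log(d_r/d_t)|\to0$ as $r\to t$ for each $t$, \emph{every} time is regular.

Put
\[
\D=\{u\in\F\cap L^\infty:\Gamma_t(u)\in L^\infty\},\qquad \A=\R+\F\cap L^\infty .
\]
We write $v\in\F_\loc$ if $\chi v\in\F$ for all Lipschitz functions $\chi$ with bounded support. An upper bound for $|\nabla_tv|$ always includes the assertion $v\in\F_\loc$.

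\begin{Def}
The \emph{$L^p$-gradient estimate} holds if for all $u\in\D$ and all $s<t$ in $J$
\begin{equation}\tag{{\bf G}$_p$}
|\nabla_tP_{t,s}u|^p\le P_{t,s}\big(|\nabla_su|^p\big)\qquad m\text{-a.e.}
\end{equation}
The family $(X,d_t,m_t)_{t\in I}$ is a \emph{super-Ricci flow} if \G2 holds.
\end{Def}

By Corollary \ref{allp} the estimate then extends to all $u\in\F$. In the setting of Theorem \ref{old} this is therefore one of the defining properties of super-Ricci flows in \cite{KS2}. For an example outside that setting, take an $\RCD(0,\infty)$-space, $m_t=m$ and $d_t=\lambda(t)d$ with any nondecreasing $\lambda\colon I\to[1,2]$.

\subsection{Summary of the main results}

Let $\Phi$ be the standard normal distribution function and $\Is=\Phi'\circ\Phi^{-1}$, so that $\Is\Is''=-1$. Let $W_{\infty,s}$ be the $L^\infty$-Wasserstein distance for $d_s$.

\begin{thm}\label{main}
Assume \eqref{H1}--\eqref{H3}. The following assertions are equivalent. Each inequality is required almost everywhere for all $s<t$ in $J$, and we abbreviate $P=P_{t,s}$, $\tau=t-s$.
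\begin{enumerate}
\item[\bf(i)] $(X,d_t,m_t)_{t\in I}$ is a super-Ricci flow.
\item[\bf(ii)] The gradient estimate \G{p} holds for one/each $p\in[1,\infty)$.
\item[\bf(iii)] One/each of the local Poincar\'e inequalities holds for $u\in\A$:
\begin{align}
P(u^2)-(Pu)^2&\le2\tau\,P(\Gamma_s(u)),\label{E1}\tag{{\bf E1}}\\
P(u^2)-(Pu)^2&\ge2\tau\,\Gamma_t(Pu).\label{E2}\tag{{\bf E2}}
\end{align}
\item[\bf(iv)] One/each of the local logarithmic Sobolev inequalities holds for $u\in\A$ with $\inf u>0$:
\begin{align}
P(u\log u)-Pu\log Pu&\le\tau\,P\big(\Gamma_s(u)/u\big),\label{E3}\tag{{\bf E3}}\\
P(u\log u)-Pu\log Pu&\ge\tau\,\Gamma_t(Pu)/Pu.\label{E4}\tag{{\bf E4}}
\end{align}
\item[\bf(v)] Bobkov's inequality holds for $u\in\A$ with $0<\inf u\le\sup u<1$:
\begin{equation}\label{E5}\tag{{\bf E5}}
\Is(Pu)\le P\sqrt{\Is(u)^2+2\tau\,\Gamma_s(u)} .
\end{equation}
\item[\bf(vi)] For one/each $\alpha\in(1,\infty)$ the dimension independent Harnack inequality holds for $0\le u\in L^\infty$:
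\begin{equation}\label{E6}\tag{{\bf E6}}
(Pu)^\alpha(x)\le P(u^\alpha)(y)\,\exp\Big\{\frac{\alpha\,d_t^2(x,y)}{4(\alpha-1)\tau}\Big\}.
\end{equation}
\item[\bf(vii)] The logarithmic Harnack inequality holds for $u\in L^\infty$ with $\inf u>0$:
\begin{equation}\label{E7}\tag{{\bf E7}}
P(\log u)(x)\le\log Pu(y)+\frac{d_t^2(x,y)}{4\tau}.
\end{equation}
\item[\bf(viii)] The Gaussian estimate holds for measurable $0\le u\le1$:
\begin{equation}\label{E8}\tag{{\bf E8}}
Pu(x)\le\Phi\Big(\Phi^{-1}(Pu(y))+\frac{d_t(x,y)}{\sqrt{2\tau}}\Big).
\end{equation}
\item[\bf(ix)] $P$ is represented by a Markov kernel $p_{t,s}$ such that for all $x,y\in X$
\begin{equation}\label{E9}\tag{{\bf E9}}
W_{\infty,s}\big(p_{t,s}(x,\cdot),p_{t,s}(y,\cdot)\big)\le d_t(x,y).
\end{equation}
\end{enumerate}
Without \eqref{H3}, assertions \textup{(i)--(v)} are still equivalent, and each of \textup{(vi)--(ix)} implies them.
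\end{thm}

When the dependence on time is Lipschitz, the curvature hypothesis of Theorem \ref{old} turns into a conclusion. For the definition through dynamic convexity of the entropy, the analogous observation is in \cite{KS1}.

\begin{thm}\label{slices}
Assume \eqref{H1}--\eqref{H3} and \eqref{L}. If one of the assertions of Theorem \ref{main} holds, then every $(X,d_t,m_t)$ satisfies $\RCD(-L,\infty)$.
\end{thm}

The {\bf proof} never differentiates $\Gamma_t$ in time, except for Theorem \ref{slices}. We read the gradient estimate as a Bakry--\'Emery condition for the operator $\Box=\partial_t-\Delta_t$ on space-time, and we carry out Bakry's self-improvement with weak differential inequalities for $\Box$. This gives \G{2q} $\Rightarrow$ \G{q} for $q\in\N$, and hence (i) $\Leftrightarrow$ (ii), in Section \ref{sec:grad}. Section \ref{sec:local} shows that \G1 implies \eqref{E1}--\eqref{E5} and that each of these implies \G2. Section \ref{sec:harnack} proves
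\[
\text{\G1}\Rightarrow\eqref{E8}\Rightarrow\eqref{E6}\Rightarrow\eqref{E7},\qquad \eqref{E6}\text{ or }\eqref{E7}\Rightarrow\eqref{E2},\qquad \text{\G1}\Leftrightarrow\eqref{E9}.
\]
Section \ref{sec:rcd} contains the proofs of Theorem \ref{slices} and of the following static version. Put $e_K(t)=\int_0^te^{2Kr}dr$.

\begin{cor}\label{static}
Let $(X,d,m)$ be infinitesimally Hilbertian with $m(B_R(o))\le\Lambda e^{\Lambda R^2}$, let $P_t$ be its heat semigroup, and let $K\in\R$. The following are equivalent:
\begin{enumerate}
\item[\bf(i)] $(X,d,m)$ satisfies $\RCD(K,\infty)$.
\item[\bf(ii)] $P_t(\log u)(x)\le\log P_tu(y)+d^2(x,y)/(4e_K(t))$ a.e., for all $t>0$ and all $u\in L^\infty$ with $\inf u>0$.
\end{enumerate}
If the space has the Sobolev-to-Lipschitz property, they are also equivalent to each of the following:
\begin{enumerate}
\item[\bf(iii)] For one/each $p\in[1,\infty)$, $|\nabla P_tu|^p\le e^{-pKt}P_t(|\nabla u|^p)$ for all $t>0$, $u\in\D$.
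\item[\bf(iv)] One/each of \eqref{E1}--\eqref{E6} holds for $P=P_t$ and all $t>0$, with $\tau$ replaced by $e_{-K}(t)$ in \eqref{E1}, \eqref{E3}, \eqref{E5} and by $e_K(t)$ in \eqref{E2}, \eqref{E4}, \eqref{E6}.
\end{enumerate}
\end{cor}

\begin{remark}
a) Corollary \ref{static} removes the a priori $\RCD$ bound from \cite[Cor.~1.5]{KS2} and the assumption on test functions from the theorem of \cite{Han}. The static equivalence of \eqref{E2} and \G2 was already known in this generality \cite[Cor.~2.3]{AGS3}.

b) Two questions are not settled here. We do not know whether $p=\infty$ may be admitted in Theorem \ref{main}(ii), that is, whether monotonicity of Lipschitz constants suffices. We also do not treat dynamic convexity of the entropy, whose definition involves the time derivative of the metric; for its equivalence with \G2 under \eqref{L} and $\RCD(K,N)$ bounds see \cite{KS1}.
\end{remark}

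\subsection{Preliminaries}\label{prelim}

From now on \eqref{H1} and \eqref{H2} are in force, and \eqref{H3} is assumed only where stated.

We use the following facts from \cite{AGS1,AGS2}. The space $\F$, normed by one fixed slice, is a separable Hilbert space. The operators $\Gamma_t$ do not depend on the weights $f_t$, are uniformly comparable, are local and obey the chain rule. For Lipschitz $u$ one has $|\nabla_tu|\le\lip_tu$, the pointwise slope for $d_t$. Every $u\in\F$ is the limit in $\F$ of Lipschitz functions $u_n$ of bounded support with $\lip_tu_n\to|\nabla_tu|$ in $L^2$. In particular, $\D$ is dense in $\F$. Finally we have \emph{lower semicontinuity}: if $|\nabla_tv_n|\le G_n$, and $v_n\to v$, $G_n\to G$ in $L^2_\loc$, then $|\nabla_tv|\le G$.

The forms $\B_r$ are measurable in $r$, uniformly bounded, and satisfy $\B_r(v,v)\ge c\|v\|_\F^2-C\|v\|_2^2$. Let $u\in L^2$ and $F\in L^2((s,t);\F^*)$. By Lions' theorem \cite[Ch.~XVIII]{DL} there is a unique
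\[
w\in L^2((s,t);\F)\cap H^1((s,t);\F^*)\subset C([s,t];L^2)
\]
with $w_s=u$ and $\partial_rw+\B_r(w,\cdot)=F$, and it depends continuously on $(u,F)$. For $F=0$ this defines $P_{r,s}u$. For $F\in L^2((s,t)\times X)$ the solution is given by Duhamel's formula.

The operators $P_{t,s}$ are strongly continuous in $(s,t)$. They preserve positivity and contract the supremum norm, as one sees by testing with $(\pm w-c)^+$. We extend them by monotone convergence to bounded and to nonnegative measurable functions. Let $P^*_{t,s}$ be the adjoint in $L^2(X,m)$. Throughout we write
\[
u_r=P_{r,s}u,\qquad g_r=P^*_{t,r}g .
\]
The curve $g_r$ has the same regularity as $w$ above, and $\partial_rg_r=\B_r(\cdot,g_r)$. In space-time expressions, $\Gamma$ and $\nabla$ are taken at the running time.

\begin{lma}
$P_{t,s}1=1$. In particular, Jensen's inequality holds for $P_{t,s}$.
\end{lma}

\begin{proof}
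We use the weighted estimates of Gaffney and Davies. Let $0\le g\in L^2$ be supported in $B_{R_0}(o)$. For $R>2R_0+1$ and $\lambda\ge1$ put $\psi=\lambda\min\{(d(o,\cdot)-R_0)^+,R-R_0\}$. Testing the adjoint equation with $e^{2\psi}g_r$ and applying Gronwall's lemma gives
\[
\int_s^t\!\!\int e^{2\psi}\big(g_r^2+\Gamma(g_r)\big)\,dm\,dr\le Ce^{C\lambda^2(t-s)}\|g\|_2^2 .
\]
The gradient of $\chi_R=\min\{1,(R+1-d(o,\cdot))^+\}$ vanishes outside the set where $\psi\ge\lambda R/2$. Therefore
\[
\Big|\int\chi_R(g-g_s)\,dm\Big|=\Big|\int_s^t\B_r(\chi_R,g_r)\,dr\Big|\le C\|g\|_2\,e^{CR^2+C\lambda^2(t-s)-\lambda R/2}.
\]
Take $\lambda=kR$ with $k$ large, independent of $g$. If $t-s\le k^{-2}$, the right side tends to $0$ as $R\to\infty$, so $P_{t,s}1=1$. The propagator property removes the restriction on $t-s$.
\end{proof}

Next we set up a calculus of subsolutions on an open time interval. \emph{Integrability, boundedness and convergence on space-time are understood locally in time.} Let $\U=L^2(\F)$ and $\V=\U\cap L^\infty$. A \emph{test function} is a nonnegative $\varphi\in\V$ with compact support in time and $\partial_r\varphi\in L^2$. For $v\in\U$ and $F\in L^1+L^2$ we write $\Box v\le F$ if
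\[
\int\B_r(v,\varphi)\,dr-\iint v\,\partial_r\varphi\,dm\,dr\le\iint F\varphi\,dm\,dr
\]
for all test functions $\varphi$, and $\Box v=F$ if equality holds. We allow additive constants in $v$, with $\Box1=0$. If $\Box v=F\in L^2$, then $v$ is a solution in the sense of Lions.

\begin{lma}\label{calc}
\begin{enumerate}
\item[\bf(a)] Let $v^1,\dots,v^n\in\R+\V$ with $\Box v^i\le F^i$, and let $\eta$ be $C^2$ on a closed box containing the range of $v=(v^1,\dots,v^n)$. Suppose that for each $i$ either $\Box v^i=F^i$ or $\partial_i\eta\ge0$. Then
\[
\Box\eta(v)\le\sum_i\partial_i\eta(v)F^i-\sum_{i,j}\partial_{ij}\eta(v)\,\Gamma(v^i,v^j),
\]
with equality if $\Box v^i=F^i$ for all $i$.
\item[\bf(b)] If $v\in\U$, $\Box v\le F\in L^2$ and $0\le g\in L^2$, then $\frac d{dr}\int v_rg_r\,dm\le\int F_rg_r\,dm$ as distributions in $r<t$.
\item[\bf(c)] If $0\le v_n\in\U$, $\Box v_n\le F_n$, and $v_n\to v$, $F_n\to F$ in $L^2$, then $v\in\U$ and $\Box v\le F$.
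\end{enumerate}
\end{lma}

\begin{proof}
Let $v^\eps=\kappa_\eps*v$ be the mollification in time with an even kernel $\kappa_\eps\ge0$.

(a) Test the $i$-th relation with $\kappa_\eps*(\varphi\,\partial_i\eta(v^\eps))$ and sum over $i$. The terms with time derivatives add up to $\iint\varphi\,\partial_r\eta(v^\eps)=-\iint\eta(v^\eps)\partial_r\varphi$, where we subtract a constant from $\eta$ if necessary. As $\eps\to0$, the test functions stay bounded and converge in $\U$ to $\varphi\,\partial_i\eta(v)$. It remains to note that
\[
\sum_i\B_r(v^i,\varphi\,\partial_i\eta(v))=\B_r(\eta(v),\varphi)+\sum_{i,j}\int\varphi\,\partial_{ij}\eta(v)\Gamma(v^i,v^j)\,dm .
\]

(b) For $F\in L^2$, truncation and mollification in time extend the defining inequality to all nonnegative $\varphi\in L^2(\F)\cap H^1(\F^*)$ with compact support in time. Take $\varphi=\theta(r)g_r$ with $0\le\theta\in C_c^\infty$.

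(c) Testing with $\kappa_\eps*(\theta^2v_n^\eps)$ and letting $\eps\to0$ gives
\[
\int\theta^2\B_r(v_n,v_n)\,dr\le\iint\big(\theta\theta'v_n^2+\theta^2F_nv_n\big).
\]
Thus $v_n$ is bounded in $\U$, and the inequality passes to the weak limit.
\end{proof}

\begin{lma}\label{entropy}
Let $u\in\R+L^2\cap L^\infty$, and let $\eta$ be convex and $C^2$ on a closed interval containing the range of $u$. Then
\[
\int_s^tP_{t,r}\big(\eta''(u_r)\Gamma_r(u_r)\big)\,dr\le P_{t,s}\eta(u)-\eta(P_{t,s}u).
\]
Equality holds if $\Gamma_r(u_r)$ is bounded, locally uniformly in $r>s$.
\end{lma}

\begin{proof}
By Lemma \ref{calc}(a), $\Box\eta(u_r)=-F$ with $F=\eta''(u_r)\Gamma(u_r)\in L^1$. Apply Lemma \ref{calc}(b) to $\Box\eta(u_r)\le-(F\wedge n)$ and let $n\to\infty$. If $\Gamma(u_r)$ is bounded, then $F\in L^2$, and (b) applies to $-\eta(u_r)$ as well.
\end{proof}

As is customary for time-dependent Dirichlet forms (cf.\ \cite{Sta}), we regularize with the parabolic resolvent on an interval $(s,t)$,
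\[
(R_\lambda v)_r=\lambda\int_s^re^{-\lambda(r-\varrho)}P_{r,\varrho}v_\varrho\,d\varrho,\qquad \Box R_\lambda v=\lambda(v-R_\lambda v).
\]

\begin{lma}\label{res}
As $\lambda\to\infty$, $R_\lambda v\to v$ in $L^2((s,t);\F)$ for $v$ in this space, and likewise in $L^2((s,t)\times X)$.
\end{lma}

\begin{proof}
The functions $\tilde v_r=\lambda\int_s^re^{-\lambda(r-\varrho)}v_\varrho\,d\varrho$ converge to $v$ in $L^2(\F)$. The difference $y=R_\lambda v-\tilde v$ solves $\partial_ry+\lambda y+\B_r(y,\cdot)=-\B_r(\tilde v,\cdot)$ with $y_s=0$. Hence
\[
\lambda\iint y^2+\int\B_r(y,y)\,dr\le-\int\B_r(\tilde v,y)\,dr .
\]
So $y$ is bounded in $L^2(\F)$ and tends to $0$ in $L^2$, and therefore weakly in $L^2(\F)$. The right side then tends to $0$, so $y\to0$ strongly. The second claim follows by density, since the $R_\lambda$ are uniformly bounded on $L^2$.
\end{proof}

The last lemma takes the place of continuity in time.

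\begin{lma}\label{ends}
Almost every time is regular. Moreover, let $s\in J$, $u\in\D$ and $p\ge1$.
\begin{enumerate}
\item[\bf(a)] Suppose that for all $t>s$ and $0\le g\in L^2$
\[
\int g_r|\nabla_ru_r|^p\,dm\le\int g_s|\nabla_su|^p\,dm\qquad\text{for a.e. }r\in(s,t).
\]
Then $|\nabla_tu_t|^p\le P_{t,s}(|\nabla_su|^p)$ for every regular $t>s$.
\item[\bf(b)] For all $t>s$ and $0\le g\in L^2$,
\[
\limsup_{\delta\downarrow0}\frac1\delta\int_s^{s+\delta}\!\!\int g_r\Gamma_r(u_r)\,dm\,dr\le\int g_s\Gamma_s(u)\,dm .
\]
\end{enumerate}
\end{lma}

\begin{proof}
The functional $\int\phi\,\Gamma_r(u,\cdot)\,dm$ is continuous, uniformly in $r$, under convergence of $u$ in $\F$ and bounded a.e.\ convergence of $\phi$. So countably many pairs $(u,\phi)$ suffice to define $J$, and Lebesgue's theorem in the separable space $\F^*$ applies.

(a) Using countably many $g$, we find for a.e.\ $r$ that $P_{t,r}(|\nabla_ru_r|^p\wedge n)\le P_{t,s}(|\nabla_su|^p)$ for all $n\in\N$ and all rational $t>r$. Letting $t\downarrow r$ gives
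\[
|\nabla_ru_r|\le G_r:=\big(P_{r,s}|\nabla_su|^p\big)^{1/p}\qquad\text{for a.e. }r .
\]
The curve $G_r$ is bounded, and continuous in $L^2_\loc$.

Now let $t\in J$. Let $0\le\phi\in L^\infty$ have bounded support, and let $\chi$ be a Lipschitz cutoff of bounded support which equals $1$ near the support of $\phi$. The curve $v_r=\chi u_r$ is essentially bounded in $\F$ and continuous in $L^2$, hence weakly continuous in $\F$. For a.e.\ $r$,
\[
2\int\phi\,\Gamma_r(v_t,v_r)\,dm\le\int\phi\,G_r^2\,dm+\int\phi\,\Gamma_r(v_t)\,dm .
\]
Average over $r\in(t-\delta,t)$ and let $\delta\to0$. Since $t$ is regular, we get $\int\phi\,\Gamma_t(u_t)\,dm\le\int\phi\,G_t^2\,dm$.

(b) Put $y_r=u_r-u$. The energy estimate gives $\|y_r\|_2^2\le C(r-s)$. Expand $y_r^2=u_r^2-2uu_r+u^2$. By Lemma \ref{entropy}, $\frac d{dr}\int u_r^2g_r\le-2\int g_r\Gamma(u_r)$. Multiplication by $u$ is bounded on $\F$, so
\[
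\frac d{dr}\int uu_rg_r=\B_r(uu_r,g_r)-\B_r(u_r,ug_r),\qquad\frac d{dr}\int u^2g_r=\B_r(u^2,g_r).
\]
Adding up,
\begin{align*}
\frac d{dr}\int y_r^2g_r&\le-2\int g_r\Gamma(u_r)+2\int g_r\Gamma(u_r,u)-2\int y_r\big(\Gamma(u,g_r)+g_r\Gamma(f_r,u)\big)\\
&\le-\int g_r\Gamma_r(u_r)+\int g_r\Gamma_r(u)+C\sqrt{r-s}\,\|g_r\|_\F .
\end{align*}
Integrate over $(s,s+\delta)$. The left side gives a nonnegative number, and the last term gives $o(\delta)$. Finally, $\Gamma_r(u)$ is bounded in $L^2$, $g_r\to g_s$ in $L^2$, and $s$ is regular. Hence the average of $\int g_r\Gamma_r(u)$ tends to $\int g_s\Gamma_s(u)$.
\end{proof}

\section{The gradient estimates}\label{sec:grad}

\subsection{From $L^p$-gradient estimate to a Bochner inequality in space-time}

\begin{lma}\label{reg}
Suppose that \G{2q} holds for some $q\in\N$. Then for all $u\in L^\infty$ and $s<t$ in $J$
\[
(t-s)\,\Gamma_t(P_{t,s}u)\le2^{q-1}\|u\|_\infty^2 .
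\]
\end{lma}

\begin{proof}
By lower semicontinuity we may assume $u\in\D$. Then $u_r\in\D$ for a.e.\ $r$, and $A=\sup_{t\in J,\,t>s}(t-s)\|\Gamma_t(u_t)\|_\infty$ is finite. Put $\tau=t-s$ and average $\Gamma_t(u_t)^q\le P_{t,r}(\Gamma_r(u_r)^q)$ over $r\in(t-\tau/2,t)$. With Lemma \ref{entropy},
\[
\Gamma_t(u_t)^q\le\frac2\tau\Big(\frac{2A}\tau\Big)^{q-1}\int_s^tP_{t,r}\Gamma_r(u_r)\,dr\le\tau^{-q}(2A)^{q-1}\|u\|_\infty^2 .
\]
Hence $A^q\le(2A)^{q-1}\|u\|_\infty^2$.
\end{proof}

Let $\T$ be the vector space of all $w\in\V$ with $\Gamma(w)\in L^\infty$ and $\Box w\in\V$.

\begin{Prop}\label{bochner}
Consider either of the following situations.
\begin{enumerate}
\item[\bf(a)] \G{2q} holds for some $q\in\N$, $\eta(z)=z^q$ and $w\in\T$.
\item[\bf(b)] \G1 holds for all $u\in\F$, $\eta(z)=\sqrt{z+\eps}-\sqrt\eps$ and $w,\Box w\in\U$.
\end{enumerate}
Then $\eta(\Gamma(w))\in\U$ and
\[
\Box\,\eta(\Gamma(w))\le2\eta'(\Gamma(w))\,\Gamma(w,\Box w).
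\]
\end{Prop}

\begin{proof}
In both cases $z\mapsto\eta(z^2)$ is convex, increasing on $[0,\infty)$ and zero at $0$. Moreover $\eta'(\Gamma(w))|\nabla w|$ is bounded and $v:=\eta(\Gamma(w))\in L^2$.

The claim is local in time. After multiplying $w$ by a cutoff in time, we may work on a relatively compact interval $(s,t)$ and assume that $w$ vanishes near $s$. With $F=\Box w$ we then have $R_\lambda w=w-\lambda^{-1}R_\lambda F$, since both sides solve $\Box y+\lambda y=\lambda w$ with zero initial value. The gradient estimate and Jensen's inequality give $\eta(\Gamma(R_\lambda w))\le R_\lambda v$. By convexity,
\begin{align*}
\Box R_\lambda v=\lambda(v-R_\lambda v)&\le\lambda\Big[\eta(\Gamma(w))-\eta\big(\Gamma(w-\lambda^{-1}R_\lambda F)\big)\Big]\\
&\le2\eta'(\Gamma(w))\,\Gamma(w,R_\lambda F).
\end{align*}
By Lemma \ref{res}, the right side converges in $L^2$ to $2\eta'(\Gamma(w))\Gamma(w,F)$, and $R_\lambda v\to v$ in $L^2$. Lemma \ref{calc}(c) concludes the proof.
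\end{proof}

\subsection{From the Bochner inequality to the $L^1$-gradient estimate}

In this subsection \G{2q} is assumed for some $q\in\N$. For $u,h\in\T$ with $\Box u=0$ put
\[
U=\Gamma(u),\quad M=\Gamma(u,h),\quad H=\Gamma(h),\quad S=(U,M,H),\quad|S|=U+H .
\]
Following Bakry \cite{Bak} and Savar\'e \cite{Sav}, we insert $w=u+(u-a)(h-b)-ab$ into the Bochner inequality and then set $a=u$, $b=h$. The next two lemmas justify these two steps. For $q=1$ the first one is immediate, since then $U,M,H\in\V$ by polarization and $w\in\T$.

\begin{lma}\label{gram}
\begin{enumerate}
\item[\bf(a)] Every homogeneous polynomial of degree $q$ in $S$ belongs to $\V$. On each set $\{|S|>\eps\}$, the components of $S$ agree with elements of $\V$. If we define $\nabla S$ through these on $\{S\ne0\}$, and as $0$ elsewhere, then $|S|^{q-1}|\nabla S|\in L^2$.
\item[\bf(b)] For $a,b\in\R$, $w=u+(u-a)(h-b)-ab$ and $F=(u-a)\Box h-2M$,
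\[
\Box\,\Gamma(w)^q\le2q\,\Gamma(w)^{q-1}\Gamma(w,F).
\]
\end{enumerate}
\end{lma}

\begin{proof}
(a) For $j=0,1,2,3$ let $\ell_j(S)=U+2jM+j^2H=\Gamma(u+jh)$. By Proposition \ref{bochner}, $y_j=\ell_j(S)^q\in\V$. The vector $S$ takes values in the cone $\mathcal C=\{U,H\ge0,\ M^2\le UH\}$.

A nonnegative, nonzero polynomial of degree at most two has at most one real root. By compactness there is thus $c>0$ such that at each point of $\mathcal C$, three of the four $\ell_j$ are at least $c|S|$. Any three of the $\ell_j$ form a basis of the linear forms on $\R^3$. Since $|x^q-y^q|\ge x^{q-1}|x-y|$ for $x,y\ge0$, we get
\[
\sum_j\big|\ell_j(S)^q-\ell_j(S')^q\big|\ge c'\max\{|S|,|S'|\}^{q-1}\,\|S-S'\|\qquad(S,S'\in\mathcal C).
\]
Consequently, on bounded subsets of $\mathcal C$, homogeneous polynomials of degree $q$ and Lipschitz functions vanishing near $0$ are Lipschitz functions of $(y_0,\dots,y_3)$. Their compositions with $S$ therefore lie in $\V$. On $\{S\ne0\}$ we have $\nabla y_j=q\,\ell_j(S)^{q-1}\ell_j(\nabla S)$, and the same choice of three indices gives $|S|^{q-1}|\nabla S|\le C\sum_j|\nabla y_j|$.

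(b) By Lemma \ref{calc}(a), $\Box w=F$. Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<\eps<1$ put $M_\eps=\zeta(|S|/\eps)M\in\V$. Then $|M-M_\eps|\le\eps\wedge|S|$ and $|\nabla M_\eps|\le C\,1_{\{|S|>\eps\}}|\nabla S|$.

Fix a time $s'$ in the interval and define, for $r>s'$,
\[
w^\eps_r=w_r+2\int_{s'}^rP_{r,\varrho}(M-M_\eps)_\varrho\,d\varrho .
\]
Then $w^\eps\to w$ in $\U$, and $|\nabla(w^\eps-w)|\le C\eps$ by Lemma \ref{reg}. Also $\Box w^\eps=(u-a)\Box h-2M_\eps\in\V$. So $w^\eps\in\T$, and Proposition \ref{bochner} gives
\[
\Box\,\Gamma(w^\eps)^q\le2q\,\Gamma(w^\eps)^{q-1}\Gamma\big(w^\eps,(u-a)\Box h-2M_\eps\big).
\]
On $\{|S|>\eps\}$ we have $|\nabla w^\eps|\le C|S|^{1/2}$. The right side is therefore dominated by $C|\nabla((u-a)\Box h)|+C|S|^{q-1/2}|\nabla S|\in L^2$, and it converges a.e.\ to $2q\Gamma(w)^{q-1}\Gamma(w,F)$. As $\Gamma(w^\eps)^q\to\Gamma(w)^q$ in $L^2$, Lemma \ref{calc}(c) applies.
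\end{proof}

\begin{lma}\label{freeze}
Let $\Xi(\alpha,\beta)=\sum c_{ij}\alpha^i\beta^j$ be a polynomial with coefficients in $\V$, and let $\Pi(\alpha,\beta)$ be a polynomial with coefficients in $L^2$. Suppose that
\[
\Box\big[\Xi(u-a,h-b)\big]\le\Pi(u-a,h-b)\qquad\text{for all }a,b\in\R .
\]
Then
\[
\Box c_{00}\le\Pi(0,0)-c_{01}\Box h+2\Gamma(u,c_{10})+2\Gamma(h,c_{01})+2\big(c_{20}U+c_{11}M+c_{02}H\big).
\]
\end{lma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^2)$ be a probability density. Subscripts $\alpha,\beta$ denote partial derivatives. Write $Q\chi=\chi_{\alpha\alpha}U+2\chi_{\alpha\beta}M+\chi_{\beta\beta}H$, and similarly $Q\Xi$. Let $\Gamma'(u,\Xi)=\sum\alpha^i\beta^j\Gamma(u,c_{ij})$.

Apply Lemma \ref{calc}(a) to the three functions $u$, $h$, $\xi=\Xi(u-a,h-b)$, with $\eta(u,h,\xi)=\chi(u-a,h-b)\,\xi$, which is nondecreasing in $\xi$. With all terms evaluated at $(\alpha,\beta)=(u-a,h-b)$, this gives
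\begin{align*}
\Box(\chi\Xi)\le{}&\chi\Pi+\Xi\,(\chi_\beta\Box h-Q\chi)-2\chi_\alpha\big(\Xi_\alpha U+\Xi_\beta M+\Gamma'(u,\Xi)\big)\\
&-2\chi_\beta\big(\Xi_\alpha M+\Xi_\beta H+\Gamma'(h,\Xi)\big).
\end{align*}
Integrate this over $(a,b)$. Only a bounded set of parameters contributes, because $u$ and $h$ are bounded. At each point of space-time, change variables to $(\alpha,\beta)$ and integrate by parts. The result is
\[
\Box\int\chi\,\Xi\,d\alpha\,d\beta\le\int\chi\,\Big[\Pi-\Xi_\beta\Box h+Q\Xi+2\Gamma'(u,\Xi_\alpha)+2\Gamma'(h,\Xi_\beta)\Big]d\alpha\,d\beta .
\]
Both sides depend on $\chi$ only through finitely many of its moments. Let $\chi$ shrink to the Dirac mass at $0$.
\end{proof}

\begin{thm}\label{halve}
Suppose that \G{2q} holds for some $q\in\N$. Then \G{q} holds. Moreover, for $s\in J$ and $u\in\D$, the function $V=\Gamma_r(u_r)^q$ belongs to $\V$ on $(s,T)$ and satisfies
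\begin{equation}\label{kato}
\Box V\le-\frac{\Gamma(V)}{2(V+\eps)}\qquad\text{for all }\eps>0 .
\end{equation}
\end{thm}

\begin{proof}
We write $u$ also for the solution $(u_r)$. It lies in $\T$ by \G{2q}, so $V\in\V$. Let $h\in\T$ on a subinterval. By Lemma \ref{gram}, Lemma \ref{freeze} applies to
\[
\Xi=\big((1+\beta)^2U+2\alpha(1+\beta)M+\alpha^2H\big)^q
\]
and to the polynomial $\Pi$ obtained by expanding $2q\Gamma(w)^{q-1}\Gamma(w,F)$ with
\[
\nabla w=(1+\beta)\nabla u+\alpha\nabla h,\qquad\nabla F=\Box h\,\nabla u+\alpha\nabla\Box h-2\nabla M .
\]
We have $\Pi(0,0)=2qU^{q-1}\big(U\Box h-2\Gamma(u,M)\big)$ and
\begin{gather*}
c_{00}=U^q,\qquad c_{10}=2qU^{q-1}M,\qquad c_{01}=2qU^q,\qquad c_{02}=q(2q-1)U^q,\\
c_{20}=qU^{q-1}H+2q(q-1)U^{q-2}M^2,\qquad c_{11}=2q(2q-1)U^{q-1}M .
\end{gather*}
The terms containing $\Box h$ and $\Gamma(u,M)$ cancel, and we are left with
\begin{equation}\label{allh}
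\Box V\le4q\,\Gamma(h,V)+4(q-1)\frac{M\,\Gamma(u,V)}U+4q^2VH+4q(3q-2)\frac{VM^2}U ,
\end{equation}
where the quotients are $0$ on $\{U=0\}$.

The right side of \eqref{allh}, as an element of $L^1$, depends continuously on $h\in\U$. For $k\in\V$ the functions $R_\lambda k$ lie in $\T$ by Lemma \ref{reg}, and they converge to $k$ in $\U$ by Lemma \ref{res}. Hence \eqref{allh} holds for all $h\in\V$. Choose $h=-\frac1{4q}\log(1+V/\eps)$ and put $Z=\Gamma(u,V)^2/U\le\Gamma(V)$. Then
\begin{align*}
\Box V&\le\frac1{V+\eps}\Big[-\Gamma(V)-\frac{q-1}qZ+\frac14\Gamma(V)+\frac{3q-2}{4q}Z\Big]\\
&=\frac1{V+\eps}\Big[-\frac34\Gamma(V)+\frac{2-q}{4q}Z\Big].
\end{align*}
Since $\frac{2-q}{4q}\le\frac14$, this proves \eqref{kato}.

Let $\eta(z)=\sqrt{z+\eps}-\sqrt\eps$. By \eqref{kato} and Lemma \ref{calc}(a), $\Box\eta(V)\le0$. So $r\mapsto\int g_r\eta(V_r)\,dm$ is nonincreasing outside a null set, for all $t>s$ and $0\le g\in L^2$. By \G{2q}, $\eta(V_r)\le\eta(P_{r,s}V_s)$, and the right side tends to $\eta(V_s)$ in $L^2$ as $r\downarrow s$. Thus
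\[
\int g_r\eta(V_r)\,dm\le\int g_s\eta(V_s)\,dm\qquad\text{for a.e. }r\in(s,t).
\]
Let $\eps\downarrow0$ and apply Lemma \ref{ends}(a) with $p=q$.
\end{proof}

\begin{cor}\label{allp}
If \G{p} holds for one $p\in[1,\infty)$, then it holds for all $p\in[1,\infty)$. It is then valid for all $u\in\F$ and for all bounded Lipschitz functions $u$.
\end{cor}

\begin{proof}
By Jensen's inequality \G{2^k} holds for large $k$. Applying Theorem \ref{halve} $k$ times gives \G1. This estimate extends to $\F$ by density and lower semicontinuity, since $P_{t,s}$ is bounded on $L^2$. It extends to bounded Lipschitz functions by means of cutoffs with small Lipschitz constants. Jensen's inequality then gives all other exponents.
\end{proof}

The idea of lowering the exponent step by step is due to Han \cite{Han}.

\section{The local Poincar\'e, logarithmic Sobolev and Bobkov inequalities}\label{sec:local}

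\subsection{From $L^1$-gradient estimate to the local inequalities}

With Section \ref{sec:grad} at hand, the classical interpolation arguments \cite{BGL,BL} apply.

\begin{thm}
Every super-Ricci flow satisfies \eqref{E1}--\eqref{E5}.
\end{thm}

\begin{proof}
Let $\eta(x)=x^2$ or $\eta(x)=x\log x$. Then $(x,y)\mapsto\eta''(x)y^2$ is convex. For regular $s<r<t$, Jensen's inequality and \G1 give
\[
\eta''(u_t)\Gamma_t(u_t)\le P_{t,r}\big(\eta''(u_r)\Gamma_r(u_r)\big)\le P_{t,s}\big(\eta''(u)\Gamma_s(u)\big).
\]
By Lemma \ref{reg}, equality holds in Lemma \ref{entropy}. Integration in $r$ yields \eqref{E1}--\eqref{E4}.

For \eqref{E5} we may assume by density that $u\in\R+\D$. Put $U=\Gamma(u_r)$, $Y=2(t-r)U$ and $Z=\Is(u_r)^2$. Inequality \eqref{kato} with $q=1$ and Lemma \ref{calc}(a) give, on $(s,t)$ and for all $\eps>0$,
\[
\Box Y\le-2U-\frac{\Gamma(Y)}{2(Y+\eps)},\qquad\Box Z=2U-\frac{\Gamma(Z)}{2Z}.
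\]
By the Cauchy--Schwarz inequality, $\Box(Y+Z)\le-\Gamma(Y+Z)/(2(Y+Z+\eps))$. Hence $v=\sqrt{Y+Z+\eps}$ satisfies $\Box v\le0$, and $P_{t,b}v_b\le P_{t,a}v_a$ for a.e.\ $a<b$ in $(s,t)$. Use $v_b\ge\Is(u_b)$ and $\Gamma_a(u_a)\le P_{a,s}\Gamma_s(u)$, and let $b\uparrow t$, $a\downarrow s$, $\eps\downarrow0$.
\end{proof}

\subsection{From the local inequalities to the $L^2$-gradient estimate}

\begin{thm}\label{converse}
Each of the inequalities \eqref{E1}--\eqref{E5} implies \G2.
\end{thm}

\begin{proof}
We first reduce to \eqref{E1} and \eqref{E2}. For $v\in\A$ write $\Var(v)=P(v^2)-(Pv)^2$. If $u=1+\eps v$, the left side of \eqref{E3} and \eqref{E4} is $\frac{\eps^2}2\Var(v)+O(\eps^3)$. So these inequalities imply \eqref{E1} and \eqref{E2}, respectively. If $u=\frac12+\eps v$ and $c=\Is(\frac12)$, then
\[
\Is(Pu)-P\Is(u)=\frac{\eps^2}{2c}\Var(v)+O(\eps^3).
\]
By \eqref{E5} this is at most $\tau\eps^2P(\Gamma_s(v)/\Is(u))$. So \eqref{E5} implies \eqref{E1}.

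Now fix $s\in J$, $u\in\D$, $t>s$ and $0\le g\in L^2$. Put
\[
\Psi(r)=\int g_r\Gamma_r(u_r)\,dm,\qquad A(a,b)=\frac1{b-a}\int_a^b\Psi(r)\,dr\quad(s\le a<b\le t).
\]
By Lemma \ref{entropy}, $\Psi$ is integrable and
\begin{equation}\label{var}
2(b-a)A(a,b)\le\int g_b\big(P_{b,a}(u_a^2)-u_b^2\big)\,dm .
\end{equation}
In view of Lemma \ref{ends}(a), it suffices to show that $\Psi(b)\le\Psi(s)$ for a.e.\ $b$.

Assume \eqref{E1} and let $b\in J$. Then \eqref{var} gives $A(a,b)\le\Psi(a)$, for $a=s$ and for a.e.\ $a\in(s,b)$. Hence
\[
\partial_aA(a,b)=\frac{A(a,b)-\Psi(a)}{b-a}\le0\qquad\text{for a.e. }a,
\]
and $A(a,b)\le A(s,b)\le\Psi(s)$. If $b$ is also a Lebesgue point of $\Psi$, the claim follows as $a\uparrow b$.

Assume \eqref{E2}. Then $2(r-s)\Gamma_r(u_r)\le\|u\|_\infty^2$, so \eqref{var} is an equality. Thus \eqref{E2} gives $\Psi(b)\le A(s,b)$ for $b\in J$. Hence
\[
\partial_bA(s,b)=\frac{\Psi(b)-A(s,b)}{b-s}\le0\qquad\text{for a.e. }b .
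\]
With Lemma \ref{ends}(b) we conclude that $\Psi(b)\le A(s,b)\le\lim_{\delta\downarrow0}A(s,s+\delta)\le\Psi(s)$.
\end{proof}

\section{The Harnack inequalities and the transport estimate}\label{sec:harnack}

Throughout this section $s<t$ are regular, $P=P_{t,s}$ and $\tau=t-s$. Since $m$ has full support, a function with $|v(x)-v(y)|\le Cd_t(x,y)$ for a.e.\ $(x,y)$ has a $C$-Lipschitz version.

\begin{lma}\label{stl}
Assume \eqref{H3}. Let $v\in L^\infty$ satisfy $|\nabla_tv|\le G$ with $G$ bounded and continuous. Then $v$ has a $(\sup G)$-Lipschitz version for $d_t$, and $\lip_tv\le G$ everywhere.
\end{lma}

\begin{proof}
For the first claim, apply the Sobolev-to-Lipschitz property to $\min\{v-\inf v,\,c(R-d_t(o,\cdot))^+\}$ with $c>\sup G$, and let $R\to\infty$. For the second, apply it to $\min\{|v-v(x)|,\,c(\rho-d_t(x,\cdot))^+\}$, where $c$ exceeds the supremum of $G$ on the $d_t$-ball of radius $\rho$ around $x$. Near $x$ this function equals $|v-v(x)|$.
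\end{proof}

\subsection{From $L^1$-gradient estimate to Gaussian estimate and Harnack inequalities}

The arguments of this subsection are those of the static theory \cite{BL,BGL2}.

\begin{thm}
Under \eqref{H3}, every super-Ricci flow satisfies \eqref{E8}.
\end{thm}

\begin{proof}
Let $u\in\A$ with $\eps\le u\le1-\eps$, and put $\psi_r=P_{t,r}\Is(u_r)$. By Lemmas \ref{reg} and \ref{entropy}, $\psi_r$ is absolutely continuous in $r$ at a.e.\ point. By the Cauchy--Schwarz inequality and \G1,
\[
\partial_r\psi_r=P_{t,r}\Big(\frac{\Gamma_r(u_r)}{\Is(u_r)}\Big)\ge\frac{(P_{t,r}|\nabla_ru_r|)^2}{\psi_r}\ge\frac{\Gamma_t(u_t)}{\psi_r}.
\]
Therefore $\Is(u_t)^2=\psi_t^2\ge2\tau\,\Gamma_t(u_t)$, that is, $|\nabla_t\Phi^{-1}(Pu)|\le(2\tau)^{-1/2}$. By lower semicontinuity this holds for all measurable $u$ with $\eps\le u\le1-\eps$, and Lemma \ref{stl} gives \eqref{E8} for such $u$. In general, apply this to $\eps+(1-2\eps)u$ and let $\eps\to0$.
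\end{proof}

If \eqref{E8} holds, then for $u\in L^\infty$ the function $Pu$ has a Lipschitz version with constant at most $C\|u\|_\infty$. If $u_n\downarrow0$, these versions decrease to $0$ almost everywhere, and by equicontinuity everywhere. So $u\mapsto Pu(x)$ is a probability measure $p_{t,s}(x,\cdot)$ for each $x$. We use these versions below.

\begin{thm}
Estimate \eqref{E8} implies \eqref{E6} for each $\alpha>1$, and it implies \eqref{E7}.
\end{thm}

\begin{proof}
Fix $x,y$ and $0\le u\in L^\infty$, and put $\delta=d_t(x,y)/\sqrt{2\tau}$. Let $\gamma$ be the standard Gaussian measure on $\R$. Let $u^*$ be a nondecreasing function whose law under $\gamma$ is that of $u$ under $p_{t,s}(y,\cdot)$. Applied to the indicator of $\{u>c\}$, estimate \eqref{E8} says that $p_{t,s}(x,\{u>c\})\le\gamma(u^*(\cdot+\delta)>c)$. Integrating in $c$ and using H\"older's inequality,
\[
Pu(x)\le\int u^*(z)\,e^{\delta z-\delta^2/2}\,d\gamma(z)\le\big(P(u^\alpha)(y)\big)^{1/\alpha}e^{\delta^2/(2(\alpha-1))}.
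\]
This is \eqref{E6}. To obtain \eqref{E7}, apply it to $u^{1/\alpha}$, use $P(\log u)\le\alpha\log P(u^{1/\alpha})$ and let $\alpha\to\infty$.
\end{proof}

\subsection{From Harnack inequalities to the reverse local Poincar\'e inequality}

We linearize, as Arnaudon, Thalmaier and Wang \cite{ATW} do for the logarithmic Harnack inequality.

\begin{thm}\label{harnconv}
If \eqref{E7} holds, or if \eqref{E6} holds for one $\alpha>1$, then \eqref{E2} holds.
\end{thm}

\begin{proof}
Let $v\in L^\infty$ and $\sigma=\Var(v)$. We have $\log Pe^{\eps v}=\eps Pv+\frac{\eps^2}2\sigma+O(\eps^3)$ uniformly on $X$. Insert $u=e^{\eps v}$ into the Harnack inequality. For a.e.\ $(x,y)$ and all $\eps\in(0,1]$, first rational and then arbitrary,
\begin{equation}\label{lin}
\eps\big(Pv(x)-Pv(y)\big)\le\frac{\eps^2}2\Big[\kappa\,\sigma(y)+\theta\big(\sigma(y)-\sigma(x)\big)\Big]+\frac{d_t^2(x,y)}{4\kappa\tau}+C\eps^3 .
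\end{equation}
Here $(\kappa,\theta)=(1,0)$ for \eqref{E7} and $(\kappa,\theta)=(\alpha-1,1)$ for \eqref{E6}.

The choice $\eps=d_t(x,y)\wedge1$ shows that $Pv$ has a Lipschitz version. The same is true of $P(v^2)$, and so of $\sigma$. For these versions \eqref{lin} holds everywhere. Take $\eps=\lambda d_t(x,y)$ and let one point tend to the other, in either order. This gives
\[
\lip_tPv\le\frac{\lambda\kappa\sigma}2+\frac1{4\kappa\tau\lambda}\qquad\text{for all }\lambda>0 .
\]
Minimizing in $\lambda$ yields $\Gamma_t(Pv)\le(\lip_tPv)^2\le\sigma/(2\tau)$.
\end{proof}

\subsection{From $L^1$-gradient estimate to transport estimate and back}

The following is a form of Kuwada's duality \cite{Kuw}; compare also \cite{BGL2,Ko}.

\begin{thm}
Estimate \eqref{E9} implies \G1. Under \eqref{H3}, the converse holds too.
\end{thm}

\begin{proof}
Assume \eqref{E9}. Let $u$ be Lipschitz with bounded support, and let
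\[
L_\rho(x')=\sup_{0<d_s(x',y')<\rho}\frac{|u(x')-u(y')|}{d_s(x',y')}.
\]
For $d_t(x,y)<\rho$, an optimal coupling gives $|Pu(x)-Pu(y)|\le d_t(x,y)\,PL_\rho(x)$. Letting $y\to x$ and then $\rho\to0$, we get $\lip_tPu\le P(\lip_su)$. Approximating a general $u\in\F$ as in Section \ref{prelim} yields \G1.

Conversely, assume \G1 and \eqref{H3}, and let $p_{t,s}$ be the kernel constructed above. Fix $x,y\in X$, a nonempty closed set $A$ and $\eps>0$. Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\eps,\infty)$. Put
\[
u^a=\theta(d_s(\cdot,A)-a),\qquad G^a=P\big|\theta'(d_s(\cdot,A)-a)\big| .
\]
The function $G^a$ is bounded and continuous, and $\partial_aPu^a=G^a$ in the supremum norm. Corollary \ref{allp} and Lemma \ref{stl} give $\lip_tPu^a\le G^a$ everywhere.

Let $\omega\colon[0,\ell]\to X$ be a curve from $x$ to $y$ which is $1$-Lipschitz for $d_t$, with $\ell\le d_t(x,y)+\eps$. The Lipschitz function $a\mapsto Pu^a(\omega_a)$ has derivative at least $G^a(\omega_a)-\lip_tPu^a(\omega_a)\ge0$ almost everywhere. Hence $Pu^0(x)\le Pu^\ell(y)$. Letting $\eps\to0$ we obtain
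\[
p_{t,s}(x,A)\le p_{t,s}\big(y,\{d_s(\cdot,A)\le d_t(x,y)\}\big).
\]
By Strassen's theorem \cite{Str}, the validity of this for all closed $A$ is equivalent to the existence of a coupling concentrated on $\{d_s\le d_t(x,y)\}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Lower Ricci bounds}\label{sec:rcd}

We use the following theorem of Ambrosio, Gigli and Savar\'e \cite{AGS2,AGS3}. Consider an infinitesimally Hilbertian mm-space with full support and $m(B_R(o))\le\Lambda e^{\Lambda R^2}$. It is $\RCD(K,\infty)$ if and only if it has the Sobolev-to-Lipschitz property and its heat semigroup satisfies $\Gamma(P_tu)\le e^{-2Kt}P_t\Gamma(u)$ for all $u\in\F$. In that case it is a length space.

\subsection{From super-Ricci flows to curvature bounds for the time slices}

\begin{proof}[Proof of Theorem \ref{slices}]
Fix $u\in\F$ and $0<\delta<1/L$. Put $Q_r=(1-\delta\Delta_r)^{-1}$ and $w_r=Q_ru$, that is,
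\[
\int\big[w_rv+\delta\,\Gamma_r(w_r,v)\big]dm_r=\int uv\,dm_r\qquad(v\in\F).
\]
By \eqref{L} these coercive forms are Lipschitz in $r$, so $r\mapsto w_r\in\F$ is Lipschitz. Moreover $\Box w=\partial_rw+(u-w)/\delta\in\U$.

Let $N_r(v)=\sqrt{\Gamma_r(v)+\eps}-\sqrt\eps$, which is convex in $v$, and write $N=N_r(w_r)$. Proposition \ref{bochner}(b) and convexity give
\[
\Box N\le\frac{\Gamma(w,\partial_rw)}{\sqrt{\Gamma(w)+\eps}}+\frac{N_r(u)-N}\delta .
\]
On the other hand, $N$ is Lipschitz in $r$ with values in $L^2$. Convexity and the bound $|\nabla_{r'}v|\ge e^{-L(r'-r)}|\nabla_rv|$ for $r'>r$ give
\[
\partial_rN\ge\frac{\Gamma(w,\partial_rw)}{\sqrt{\Gamma(w)+\eps}}-L|\nabla w| .
\]
Subtracting, we find for a.e.\ $r$ that $(1-\delta\Delta_r)N\le N_r(u)+\delta L|\nabla_rw_r|$ in the weak sense. Apply the positive operator $Q_r$ and let $\eps\to0$:
\[
|\nabla_rQ_ru|\le Q_r|\nabla_ru|+\delta L\,Q_r|\nabla_rQ_ru| .
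\]
Both sides are continuous in $r$ with values in $L^2$, so this holds for every $r$. Summing the Neumann series of $\delta LQ_r$, we obtain
\[
|\nabla_rQ_ru|\le\big(1-\delta(\Delta_r+L)\big)^{-1}|\nabla_ru| .
\]
Iterate this $n$ times with $\delta=\rho/n$ and let $n\to\infty$. The result is $|\nabla_re^{\rho\Delta_r}u|\le e^{L\rho}e^{\rho\Delta_r}|\nabla_ru|$. Together with Jensen's inequality and \eqref{H3}, this gives $\RCD(-L,\infty)$.
\end{proof}

\subsection{The static case}

\begin{proof}[Proof of Corollary \ref{static}]
Let $2KT<1$, and put $d_t^2=(1-2Kt)d^2$ and $m_t=m$. This family satisfies \eqref{H1} and \eqref{H2}, and all times are regular. We have $P_{t,s}=P_\rho$ with $\rho=\int_s^t(1-2Kr)^{-1}dr$, and
\[
t-s=(1-2Ks)\,e_{-K}(\rho)=(1-2Kt)\,e_K(\rho).
\]
As $s,t,T$ vary, $\rho$ takes all positive values. The assertions of Theorem \ref{main} thus turn into those of the corollary, and \G2 becomes $\Gamma(P_\rho u)\le e^{-2K\rho}P_\rho\Gamma(u)$. In view of the theorem quoted above, it only remains to show that (ii) implies the Sobolev-to-Lipschitz property.

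By Theorems \ref{harnconv} and \ref{converse}, which do not use \eqref{H3}, assertion (ii) implies \G2. Let $u\in\F$ with $\Gamma_s(u)\le1$; by truncation we may assume that $u$ is bounded. Then $\Gamma_r(u_r)\le1$ for $r>s$. By Lemma \ref{entropy}, $\psi_r=P_{t,r}e^{\lambda u_r}$ satisfies $\partial_r\psi_r\ge-\lambda^2\psi_r$. Hence
\[
\log P_{t,s}e^{\lambda u}\le\lambda u_t+\lambda^2(t-s).
\]
Inserting $e^{\lambda u}$ into \eqref{E7}, we get for a.e.\ $(x,y)$ and all $\lambda>0$
\[
u_t(x)-u_t(y)\le\lambda(t-s)+\frac{d_t^2(x,y)}{4\lambda(t-s)} .
\]
The infimum of the right side over $\lambda$ is $d_t(x,y)$. Letting $t\downarrow s$ shows that $u$ has a version which is $1$-Lipschitz for $d_s$, a constant multiple of $d$.
\end{proof}

\end{document}
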